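\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ff}{\mathsf f}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\hMSE}{\widehat{\operatorname{MSE}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\argmin}{\mathop{\operatorname{argmin}}}
\newcommand{\eps}{\varepsilon}

\title{Aggregation with the optimal constant\\ using transport penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

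\begin{document}
\maketitle

\begin{abstract}
In regression with fixed design, $Q$-aggregation predicts as well as the best of
$M$ given functions up to a remainder $4\sigma^2\log(M/\delta)/n$, with
probability $1-\delta$. We show that under Gaussian noise the smallest possible
remainder is $2\sigma^2(\sqrt{\log M}+\sqrt{\log(1/\delta)})^2/n$ to first order,
uniformly in $\delta\le1/2$, when $M$ and $n/\log M$ are large. For fixed
$\delta$ we also find the second-order term. A single estimator attains the bound
at all confidence levels. It is least squares on the simplex with a linear
penalty, obtained by transporting the Gaussian measure onto the prior. An
entropic variant satisfies the PAC-Bayesian inequality of $Q$-aggregation with an
optimal pair of constants. For arbitrary sub-Gaussian noise, we attain the same
remainder up to an additional $\sigma^2(\log M)/(2n)$, which lowers the constant
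in expectation from $4$ to $5/2$.
\end{abstract}

\section{Introduction}

Model selection aggregation, as formulated by Nemirovski (2000) and Tsybakov
(2003), asks how much accuracy is lost by not knowing which of several candidate
functions is best. The order of this loss has long been known. This paper is about
its exact size in regression with fixed design.

We are given design points $x_1,\dots,x_n$, a dictionary $\{f_1,\dots,f_M\}$ with
$M\ge2$, and observations
\[
Y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,n .
\]
Nothing is assumed about $\eta$ or the dictionary. Until Section~\ref{sec:sub},
and unless stated otherwise, $\xi\sim\cN(0,\sigma^2I_n)$. The error of a function
$f$ is $\MSE(f)=n^{-1}\sum_i(f(x_i)-\eta(x_i))^2$. We look for an estimator
$\hat\eta$ such that, for every $\eta$, the oracle inequality
\begin{equation}\label{oi}
\MSE(\hat\eta)\le\min_{j}\MSE(f_j)+\frac{\sigma^2}{n}\,\Delta
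\end{equation}
holds with probability at least $1-\delta$, with $\Delta$ as small as possible.

Exponential weights satisfy \eqref{oi} in expectation with $\Delta=4\log M$
[Leung and Barron (2006), Dalalyan and Tsybakov (2008)]. Dai, Rigollet and Zhang
(2012) showed that these weights are suboptimal in deviation. Extending Rigollet
(2012), they proved that $Q$-aggregation achieves
\begin{equation}\label{drz}
\Delta=4\log(M/\delta)
\end{equation}
under sub-Gaussian noise. Later work has treated random design [Lecu\'e and
Rigollet (2014), H{\o}gsgaard, Rebeschini and Wegel (2026)], dictionaries of
affine estimators [Dai et al.\ (2014), Bellec (2018), Peng (2026)] and localized
complexities [Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy (2023)]. To our
knowledge, \eqref{drz} has remained the best worst-case bound, and its constant
has not been matched by a lower bound. When $\eta$ belongs to the dictionary, the
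value $2\log M$ in expectation follows from the relation between information and
mean squared error of Guo, Shamai and Verd\'u (2005). That argument does not give
a deviation bound.

Let $q(p)$ be the standard normal quantile of order $1-p$. Our main result is that
one estimator, which does not depend on $\delta$, satisfies \eqref{oi} with
\begin{equation}\label{new}
\Delta=\bigl(q(1/M)+q(\delta)\bigr)_+^2
\le2\Bigl(\sqrt{\log M}+\sqrt{\log(1/\delta)}\Bigr)^2 ,
\end{equation}
and that this is asymptotically minimax. The bound is always smaller than
\eqref{drz}. For $M=100$ and $\delta=0.05$, it is $15.8$ instead of $30.4$. To first
order, \eqref{drz} is sharp only when $\log(1/\delta)\sim\log M$, and it is too
large by a factor $2$ for fixed $\delta$.

The estimator is least squares over the convex hull of the dictionary, with a
linear penalty. For penalized least squares in a well-specified model, Oymak and
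Hassibi (2016) bound the error by the distance from the noise to a subdifferential
of the penalty. The same bound holds for the excess error. With a linear penalty,
the subdifferentials at $f_1,\dots,f_M$ tile $\R^n$, and their Gaussian measures
can be prescribed, as in Aurenhammer, Hoffmann and Aronov (1998). Once each has
measure $1/M$, Gaussian isoperimetry gives \eqref{new}. This calibration of the
penalty is the new step. Optimal transport has been used in denoising for a
different purpose, namely to match the law of an estimator to a prior
[Garc\'ia Trillos and Sen (2023)].

Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:main} defines the
estimator for a general prior, states the upper bounds and identifies the minimax
remainder. Section~\ref{sec:sub} treats sub-Gaussian noise, where isoperimetry is
unavailable. There we obtain the right-hand side of \eqref{new} plus
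$\frac12\log M$; we do not know whether this extra term can be removed. The longer
proofs are in the Appendix.

\begin{notation}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner
product of $\R^n$. The standard Gaussian measure is $\gamma$, and $Z\sim\gamma$. The
standard normal distribution function is $\Phi$, so that $q(p)=\Phi^{-1}(1-p)$. Let
$\Lambda$ be the simplex of $\R^M$, and set
\[
\ff_\lambda=\sum_j\lambda_jf_j,\qquad
v_j=\sigma^{-1}\bigl(f_j(x_1),\dots,f_j(x_n)\bigr),\qquad
v_\lambda=\sum_j\lambda_jv_j .
\]
The empirical error is $\hMSE(f)=n^{-1}\sum_i(Y_i-f(x_i))^2$. A prior is a vector
$\pi\in\Lambda$, and $\cK(\lambda,\pi)=\sum_j\lambda_j\log(\lambda_j/\pi_j)$. For
upper bounds we assume that the $v_j$ are distinct and that all $\pi_j>0$. This is
no restriction, since we can merge equal vectors and drop those of zero weight.
Finally,
\[
L=\log M,\qquad L_j=\log(1/\pi_j),\qquad D=\log(1/\delta).
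\]
In all proofs we divide the data and the dictionary by $\sigma$. We then regard
$Y=\eta+\xi$ as a vector with noise level $1$, and $n\MSE(\ff_\lambda)/\sigma^2$
becomes $|v_\lambda-\eta|^2$.
\end{notation}

\section{A minimax lower bound}\label{sec:lb}

Let $\Delta^*_{n,M}(\delta)$ be the infimum of the numbers $\Delta\ge0$ with the
following property. For every dictionary of size $M$, some estimator satisfies
\eqref{oi} with probability at least $1-\delta$ for all $\eta$, under Gaussian
noise. To bound it from below, we view an accurate estimator as a decoder that
outputs a short list, as in the sphere-packing bound of Shannon, Gallager and
Berlekamp (1967).

\begin{prop}\label{prop:lb}
Let $1\le m<M$ be an integer, $\delta\in(0,1)$ and $\eps=\sqrt{2L/n}$. Then
\[
\Delta^*_{n,M}(\delta)\ge(1-\eps)\,\frac m{m+1}\,\bigl(q(m/M)+q(\delta)\bigr)_+^2 .
\]
If $n\ge M-1$, the same holds with $\eps=-1/(M-1)$.
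\end{prop}

\begin{proof}
We may assume that $\eps<1$ and $q(m/M)+q(\delta)>0$. There are unit vectors
$u_1,\dots,u_M$ with $\langle u_j,u_k\rangle\le\eps$ for $j\ne k$. In the second case,
take a regular simplex. In the first, choose them one at a time: by Hoeffding's
inequality, a uniform vector in $\{\pm n^{-1/2}\}^n$ violates each of the at most
$M-1$ constraints with probability at most $e^{-n\eps^2/2}=1/M$.

Fix $0<b<q(m/M)+q(\delta)$ and $\Delta<(1-\eps)b^2m/(m+1)$, and let $v_j=bu_j$. For any
set $S$ of $m+1$ indices and any $x\in\R^n$,
\[
\frac1{m+1}\sum_{j\in S}|x-v_j|^2\ge\frac1{2(m+1)^2}\sum_{j,k\in S}|v_j-v_k|^2
\ge(1-\eps)\frac m{m+1}b^2>\Delta .
\]
Hence, for any estimator, at most $m$ of the events
$E_j=\{|\hat\eta-v_j|^2\le\Delta\}$ occur together. One of them therefore has
probability at most $m/M$ when $\eta=0$. By the Neyman--Pearson lemma, its
probability when $\eta=v_j$ is at most $\Phi(b-q(m/M))<1-\delta$. For this $\eta$,
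$E_j$ is the event that \eqref{oi} holds.
\end{proof}

\section{Optimal aggregation by transport penalties}\label{sec:main}

For $\nu\in[0,1)$ and $a\in\R^M$, consider the weights
\begin{equation}\label{est}
\hat\lambda(\nu,a)\in\argmin_{\lambda\in\Lambda}\Bigl\{(1-\nu)\hMSE(\ff_\lambda)
+\nu\sum_j\lambda_j\hMSE(f_j)+\frac{2\sigma^2}n\sum_j\lambda_ja_j\Bigr\}.
\end{equation}
This is a convex quadratic program. The $Q$-aggregate with linear penalty
corresponds to $\nu>0$ and $a_j$ proportional to $L_j$. The choice $\nu=0$, $a=0$ is
the projection onto the convex hull, which Dai, Rigollet and Zhang (2012) proved to
be suboptimal. We keep $\nu=0$ and let $a$ depend on the geometry of the dictionary.

\subsection{The transport aggregate}

Define the closed convex cells
\[
C_j(a)=\bigl\{z\in\R^n:\langle z,v_j\rangle-a_j\ge\langle z,v_k\rangle-a_k
\text{ for all }k\bigr\}.
\]
They cover $\R^n$ and overlap only on null sets. The function
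\begin{equation}\label{dual}
a\mapsto\E\max_j\{\langle Z,v_j\rangle-a_j\}+\sum_j\pi_ja_j
\end{equation}
is convex and differentiable, with partial derivatives $\pi_j-\gamma(C_j(a))$. It is
unchanged when a constant is added to all $a_j$, and it is at least
$\sum_j\pi_j(a_j-\min_ka_k)$. It therefore has a minimizer $a$, and
\begin{equation}\label{calib}
\gamma(C_j(a))=\pi_j,\qquad j=1,\dots,M .
\end{equation}
This is the usual construction of the optimal transport from $\gamma$ to
$\sum_j\pi_j\delta_{v_j}$. With this $a$ and $\hat\lambda=\hat\lambda(0,a)$, we call
$\ff_{\hat\lambda}$ the \emph{transport aggregate}.

\begin{theorem}\label{th:main}
Let $\xi\sim\cN(0,\sigma^2I_n)$. For every $\eta$ and $\delta\in(0,1)$, each of the
inequalities
\begin{align}
\MSE(\ff_{\hat\lambda})&\le\min_j\Bigl\{\MSE(f_j)
+\frac{\sigma^2}n\bigl(q(\pi_j)+q(\delta)\bigr)_+^2\Bigr\},\label{main1}\\
\MSE(\ff_{\hat\lambda})&\le\min_{\lambda\in\Lambda}\Bigl\{\sum_j\lambda_j\MSE(f_j)
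+\frac{2\sigma^2}n\Bigl(\sqrt{\cK(\lambda,\pi)}+\sqrt D\Bigr)^2\Bigr\}\label{main2}
\end{align}
holds with probability at least $1-\delta$. Moreover,
\begin{equation}\label{main3}
\E\MSE(\ff_{\hat\lambda})\le\min_{\lambda\in\Lambda}\Bigl\{\sum_j\lambda_j\MSE(f_j)
+\frac{2\sigma^2}n\cK(\lambda,\pi)\Bigr\}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. With the uniform prior, the theorem
matches Proposition~\ref{prop:lb}.

\begin{cor}\label{cor:minimax}
We have $\Delta^*_{n,2}(\delta)=q(\delta)_+^2$ for all $n$ and $\delta$. As
$M\to\infty$ and $n/L\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] Uniformly in $\delta\in(0,1/2]$,
$\ \Delta^*_{n,M}(\delta)=(2+o(1))(\sqrt L+\sqrt D)^2$.
\item[(ii)] For fixed $\delta\in(0,1)$ and $n\ge L^3$,
$\ \Delta^*_{n,M}(\delta)=2L+2q(\delta)\sqrt{2L}+O(\log L)$.
\item[(iii)] The smallest $\Delta$ for which \eqref{oi} can be achieved in
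expectation for every dictionary is $(2+o(1))L$.
\end{enumerate}
In each case the transport aggregate with uniform prior attains the stated value.
\end{cor}

\begin{proof}
For $M=2$, compare \eqref{main1} with Proposition~\ref{prop:lb} for $m=1$ and
$\eps=-1$. For large $M$, take $m=\lceil L\rceil$. Since
$q(p)^2=2\log(1/p)-\log\log(1/p)+O(1)$ as $p\to0$, both $q(1/M)$ and $q(m/M)$ equal
$\sqrt{2L}+O(L^{-1/2}\log L)$. Also, $q(\delta)-\sqrt{2D}$ is bounded on $(0,1/2]$.
This gives (i). It also gives (ii), where $(1-\eps)m/(m+1)=1-O(1/L)$. The upper
bound in (iii) is \eqref{main3}. In the proof of Proposition~\ref{prop:lb}, the
excess error is nonnegative and exceeds $\Delta$ with probability more than $\delta$.
Its mean is thus at least $\delta(2-o(1))L$ for every fixed $\delta<1$.
\end{proof}

\begin{rem}
The vector $a$ depends on the dictionary, $\pi$ and $\sigma$, but not on the
responses. Unlike $Q$-aggregation with uniform prior, the method needs to know
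$\sigma$. It does not need \eqref{calib} to hold exactly: for any $a$, the proof gives
\eqref{main1} with $\gamma(C_j(a))$ in place of $\pi_j$. For instance, replace the
expectation in \eqref{dual} by an average over $N$ simulated vectors, which gives a
linear program. At a minimizer, each cell has empirical measure at least $\pi_j$.
For each $j$, the sets $C_j(a)$ are preimages of orthants of $\R^{M-1}$ under a fixed
linear map, so they form a class of VC dimension less than $M$. For the uniform
prior, the Vapnik--Chervonenkis inequality then shows that $N=O(M^3)$ ensures
$\gamma(C_j(a))\ge1/(2M)$ for all $j$, with probability at least $1-e^{-M}$.
\end{rem}

\subsection{An entropic version}

Theorem~3.1 of Dai, Rigollet and Zhang (2012) is stated in terms of
\[
P(\lambda)=(1-\nu)\MSE(\ff_\lambda)+\nu\sum_j\lambda_j\MSE(f_j),\qquad\nu\in(0,1).
\]
In its strongest form, it bounds the error of the $Q$-aggregate by
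\begin{equation}\label{drzpac}
\min_{\lambda\in\Lambda}\Bigl\{P(\lambda)+\frac{2\sigma^2}n\cdot
\frac{\cK(\lambda,\pi)+D}{\min(\nu,1-\nu)}\Bigr\}
\end{equation}
with probability $1-\delta$. To improve this form as well, we smooth the maximum in
\eqref{dual}. Let
\begin{equation}\label{psi}
\Psi(z)=\frac1\nu\log\sum_j\pi_je^{\nu(\langle z,v_j\rangle-a_j)},
\end{equation}
and let $a$ minimize $\E\Psi(Z)+\sum_j\pi_ja_j$. A minimizer exists because this
function differs from \eqref{dual} by a bounded amount and has the same invariance.
It satisfies the equations of entropic optimal transport,
\begin{equation}\label{sink}
e^{\nu a_j}=\E\,e^{\nu(\langle Z,v_j\rangle-\Psi(Z))},\qquad j=1,\dots,M .
\end{equation}
Define
\[
\tilde\lambda\in\argmin_{\lambda\in\Lambda}\Bigl\{\hMSE(\ff_\lambda)
+\frac{2\sigma^2}n\Bigl(\sum_j\lambda_ja_j+\frac{\cK(\lambda,\pi)}\nu\Bigr)\Bigr\}.
\]
We say that the noise is \emph{Gaussian-dominated} if
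$\E\varphi(\xi/\sigma)\le\E\varphi(Z)$ for every convex $\varphi$. This includes
$\xi\sim\cN(0,\Sigma)$ with $\Sigma\preceq\sigma^2I_n$.

\begin{theorem}\label{th:ent}
Let $\nu\in(0,1)$ and let the noise be Gaussian-dominated. For every $\eta$ and
$\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\MSE(\ff_{\tilde\lambda})\le\min_{\lambda\in\Lambda}\Bigl\{P(\lambda)
+\frac{2\sigma^2}n\Bigl(\frac{\cK(\lambda,\pi)}\nu+\frac D{1-\nu}\Bigr)\Bigr\}.
\]
The same bound without the term in $D$ holds for $\E\MSE(\ff_{\tilde\lambda})$.
\end{theorem}

The proof is in Appendix~\ref{app:ent}.

\begin{rem}
The theorem improves one of the two constants in \eqref{drzpac} whenever
$\nu\ne1/2$, and no further improvement is possible. Indeed, suppose that
$\Delta=2(AL+BD)$ is achievable for all $n$, $M$ and $\delta$.
Corollary~\ref{cor:minimax}(i) gives $A+Bt^2\ge(1+t)^2$ for all $t>0$, that is,
$1/A+1/B\le1$.
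\end{rem}

\section{Sub-Gaussian noise}\label{sec:sub}

We now assume only that
\begin{equation}\label{subg}
\E e^{\langle u,\xi\rangle}\le e^{\sigma^2|u|^2/2}\qquad\text{for all }u\in\R^n .
\end{equation}
This covers the independent sub-Gaussian errors of Dai, Rigollet and Zhang (2012),
and it allows dependence. For independent errors, the sharp comparison of Zhang
(2026) shows that the noise is Gaussian-dominated once $\sigma^2$ is multiplied by
about $1.57$. Theorem~\ref{th:ent} then applies at the cost of that factor. The next
result loses less. It uses \eqref{est} with $\nu>0$.

\begin{theorem}\label{th:sub}
Let $(A,B)$ and $\nu$ be one of the following:
\begin{enumerate}
\item[(a)] $(A,B)=(k+1,\,1+1/k)$ and $\nu=1/(k+1)$, for an integer $k\ge1$;
\item[(b)] $(A,B)=(\frac54,40)$, or $(\frac54+t,\frac45+\frac1t)$ with
$0<t\le\frac14$, or $(\frac85,\frac{16}5)$, and $\nu=1/2$.
\end{enumerate}
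There is a vector $a$, depending only on the dictionary, $\pi$, $\sigma$ and $(A,B)$,
such that $\hat\lambda=\hat\lambda(\nu,a)$ has the following property. For every
$\eta$, every noise satisfying \eqref{subg} and every $\delta\in(0,1)$, with
probability at least $1-\delta$,
\[
\MSE(\ff_{\hat\lambda})\le\min_j\Bigl\{\MSE(f_j)
+\frac{2\sigma^2}n\bigl(AL_j+BD\bigr)\Bigr\}.
\]
The same bound without the term in $D$ holds for $\E\MSE(\ff_{\hat\lambda})$. In case
{\rm(a)}, one can take $a_j=(k+1)L_j$.
\end{theorem}

The proof is in Appendix~\ref{app:sub}. Case (a) is a sharper analysis of the
original $Q$-aggregate, and $k=1$ recovers \eqref{drz}. Case (b) is the one that
lowers the constant in front of $\log M$.

\begin{cor}\label{cor:sub}
Under \eqref{subg}, inequality \eqref{oi} can be achieved in expectation with
$\Delta=\frac52L$. For each $\delta\in(0,1)$, it can be achieved with probability at
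least $1-\delta$ with
\[
\Delta=2\bigl(\sqrt L+\sqrt D\bigr)^2+\tfrac12L .
\]
The last term can be dropped when $\sqrt{D/L}$ is a positive integer.
\end{cor}

\begin{proof}
Take the uniform prior. The first claim uses $(A,B)=(\frac54,40)$. For the second,
put $t=\sqrt{D/L}$. We need a pair with $A+Bt^2\le(1+t)^2+\frac14$. For $t\le\frac14$,
the pair $(\frac54+t,\frac45+\frac1t)$ gives $\frac54+2t+\frac45t^2$. For
$\frac14\le t\le\frac12$, the pair $(\frac85,\frac{16}5)$ works, since the convex
function $2.2t^2-2t+0.35$ is negative at both endpoints. For $t\ge\frac12$, use case
(a) with $k\ge1$ and $|k-t|\le\frac12$. Then $A+Bt^2=(1+t)^2+(k-t)^2/k$.
\end{proof}

\begin{rem}
Gaussian noise satisfies \eqref{subg}. In the regime of
Corollary~\ref{cor:minimax}(i), the deviation bound of Corollary~\ref{cor:sub} is
therefore within a factor $5/4+o(1)$ of optimal. The optimal constant itself is
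attained when $\sqrt{D/L}$ tends to infinity or to a positive integer. In the other
cases we have not determined the sub-Gaussian constant. In expectation, it lies
between $2$ and $5/2$. The result is weaker than Theorem~\ref{th:main} in two further
respects. The pair $(A,B)$ is chosen according to $\delta$, and in case (b) the vector
$a$ comes from a fixed point theorem, for which we give no algorithm.
\end{rem}

\appendix
\section{Proofs}

\subsection{Two lemmas}

The first lemma is deterministic. It is a form of Lemma~4.2 in the arXiv version of
Oymak and Hassibi (2016) that allows a misspecified model. It starts from the usual
basic inequality for convex penalties; see Bellec, Lecu\'e and Tsybakov (2017).

\begin{lem}\label{lem:det}
Let $h$ be convex and continuous on $\Lambda$, and let
$\Psi(z)=\max_{\lambda\in\Lambda}\{\langle z,v_\lambda\rangle-h(\lambda)\}$. Let
$\hat\lambda$ minimize $\frac12|\eta+\xi-v_\lambda|^2+h(\lambda)$, and write
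$\hat v=v_{\hat\lambda}$. For all $\lambda\in\Lambda$ and $z\in\R^n$,
\[
\tfrac12|\hat v-\eta|^2-\tfrac12|v_\lambda-\eta|^2
\le h(\lambda)+\Psi(z)-\langle z,v_\lambda\rangle+\tfrac12|\xi-z|^2 .
\]
\end{lem}

\begin{proof}
Put $d=\hat v-v_\lambda$. Optimality of $\hat\lambda$ along the segment to $\lambda$
gives $\langle\hat v-\eta-\xi,d\rangle\le h(\lambda)-h(\hat\lambda)$. Therefore
\[
\tfrac12|\hat v-\eta|^2-\tfrac12|v_\lambda-\eta|^2
=\langle\hat v-\eta,d\rangle-\tfrac12|d|^2
\le h(\lambda)-h(\hat\lambda)+\langle\xi,d\rangle-\tfrac12|d|^2 .
\]
Now use $-h(\hat\lambda)\le\Psi(z)-\langle z,v_\lambda\rangle-\langle z,d\rangle$ and
$\langle\xi-z,d\rangle-\frac12|d|^2\le\frac12|\xi-z|^2$.
\end{proof}

The second lemma is Maurey's (1991) infimum convolution inequality with unequal
exponents; see also Bobkov and Ledoux (2000). We recall its short proof.

\begin{lem}\label{lem:tau}
Let $F,G$ be measurable and bounded below, with $G(x)\le F(z)+\frac12|x-z|^2$ for all
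$x,z$. For $\nu\in(0,1)$ and $s=1-\nu$,
\[
\frac1s\log\E e^{sG(Z)}\le-\frac1\nu\log\E e^{-\nu F(Z)} .
\]
\end{lem}

\begin{proof}
Let $\phi$ be the density of $\gamma$, $g_1=e^{sG}\phi$ and $g_2=e^{-\nu F}\phi$. Since
$\nu|x|^2+s|z|^2-\nu s|x-z|^2=|\nu x+sz|^2$, we have
$g_1(x)^\nu g_2(z)^s\le\phi(\nu x+sz)$ for all $x,z$. The Pr\'ekopa--Leindler
inequality states that this implies $(\int g_1)^\nu(\int g_2)^s\le\int\phi=1$.
\end{proof}

We also use repeatedly that $s^{-1}\log\E e^{sX}\le c$ implies both $\E X\le c$ and
$\p(X>c+D/s)\le\delta$. The right-hand sides in our theorems are deterministic, so it
is enough to prove each bound for a fixed $j$ or $\lambda$.

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

Apply Lemma~\ref{lem:det} with $h(\lambda)=\sum_j\lambda_ja_j$, for which
$\Psi(z)=\max_k\{\langle z,v_k\rangle-a_k\}$. If $\lambda$ is the $j$th vertex of
$\Lambda$ and $z\in C_j=C_j(a)$, then $h(\lambda)+\Psi(z)-\langle z,v_\lambda\rangle=0$.
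With $r_j=|v_j-\eta|^2$, we obtain, for every value of $\xi$,
\begin{equation}\label{key}
|\hat v-\eta|^2\le r_j+\dist(\xi,C_j)^2,\qquad j=1,\dots,M .
\end{equation}
The Gaussian isoperimetric inequality [Borell (1975), Sudakov and Tsirelson (1974)]
states that $\p(\dist(Z,C)\le r)\ge\Phi(\Phi^{-1}(\gamma(C))+r)$ for closed $C$ and
$r\ge0$. By \eqref{calib}, $\Phi^{-1}(\gamma(C_j))=-q(\pi_j)$. Taking
$r=(q(\pi_j)+q(\delta))_+$ proves \eqref{main1}.

Next let $F(z)=\frac12\min\{r_j:z\in C_j\}$, and let $G(\xi)=\frac12|\hat v-\eta|^2$,
viewed as a function of the noise. By \eqref{key}, Lemma~\ref{lem:tau} applies. With
\eqref{calib} and Jensen's inequality, it gives for all $\nu\in(0,1)$ and
$\lambda\in\Lambda$
\[
\frac1{1-\nu}\log\E e^{(1-\nu)G(\xi)}\le-\frac1\nu\log\sum_j\pi_je^{-\nu r_j/2}
\le\frac12\sum_j\lambda_jr_j+\frac{\cK(\lambda,\pi)}\nu .
\]
Letting $\nu\to1$ in the resulting bound on $\E G(\xi)$ yields \eqref{main3}. The tail
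bound and the identity $\inf_\nu\{\cK/\nu+D/(1-\nu)\}=(\sqrt\cK+\sqrt D)^2$ yield
\eqref{main2}.\qed

\subsection{Proof of Theorem \ref{th:ent}}\label{app:ent}

Let $V(\lambda)=\sum_j\lambda_j|v_j|^2-|v_\lambda|^2$, so that $nP(\lambda)/\sigma^2$
equals $|v_\lambda-\eta|^2+\nu V(\lambda)$. Take
$h(\lambda)=\sum_j\lambda_ja_j+\cK(\lambda,\pi)/\nu$. By the Gibbs variational formula,
the function $\Psi$ of Lemma~\ref{lem:det} is \eqref{psi}. Define
\[
\alpha(u)=\frac1\nu\log\E e^{\nu(\langle Z,u\rangle-\Psi(Z))}
=\frac\nu2|u|^2+\frac1\nu\log\E e^{-\nu\Psi(Z+\nu u)},\qquad u\in\R^n .
\]
Since $\Psi$ is convex and marginals of log-concave functions are log-concave
[Pr\'ekopa (1973)], the last term is concave in $u$. This regularity of entropic
potentials is well known; see Chewi and Pooladian (2023). By \eqref{sink},
$a_j=\alpha(v_j)$, and hence
\begin{equation}\label{conc}
\sum_j\lambda_ja_j\le\alpha(v_\lambda)+\frac\nu2V(\lambda).
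\end{equation}
Fix $\lambda$, and set $F(z)=\Psi(z)-\langle z,v_\lambda\rangle$ and
$G(x)=\inf_z\{F(z)+\frac12|x-z|^2\}$. Both functions are convex and at least
$-h(\lambda)$. With $s=1-\nu$, the function $e^{sG}$ is convex, so Gaussian domination
and Lemma~\ref{lem:tau} give
\[
\frac1s\log\E e^{sG(\xi)}\le\frac1s\log\E e^{sG(Z)}\le-\alpha(v_\lambda).
\]
By Lemma~\ref{lem:det}, the variable
$X=\frac12|v_{\tilde\lambda}-\eta|^2-\frac12|v_\lambda-\eta|^2$ is at most
$h(\lambda)+G(\xi)$. Using \eqref{conc}, we get
\[
\frac1s\log\E e^{sX}\le\frac\nu2V(\lambda)+\frac{\cK(\lambda,\pi)}\nu ,
\]
which implies both claims.\qed

\subsection{Proof of Theorem \ref{th:sub}}\label{app:sub}

Write $\hat v=v_{\hat\lambda}$ and $X_j=\frac12|\hat v-\eta|^2-\frac12|v_j-\eta|^2$. It
suffices to prove that
\begin{equation}\label{goal}
B\log\E e^{X_j/B}\le AL_j,\qquad j=1,\dots,M .
\end{equation}
Up to scaling, the criterion in \eqref{est} is
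$\frac12|Y-v_\lambda|^2+\frac\nu2V(\lambda)+\sum_l\lambda_la_l$. This equals
$\frac{1-\nu}2|v_\lambda|^2$ plus an affine function of $\lambda$. Its value at the
$j$th vertex therefore exceeds its minimum by at least $\frac{1-\nu}2|\hat v-v_j|^2$.
Rearranging gives the basic inequality of $Q$-aggregation,
\begin{equation}\label{basic}
X_j\le\langle\xi,\hat v-v_j\rangle-\frac{1-\nu}2|\hat v-v_j|^2
-\frac\nu2V(\hat\lambda)+a_j-\sum_l\hat\lambda_la_l .
\end{equation}

\paragraph{Case (a).}
We use Maurey's sampling argument. Let $a_l=(k+1)L_l$. For
$\mathbf l=(l_1,\dots,l_k)$, put $u_{\mathbf l}=\nu\sum_{i=1}^k(v_{l_i}-v_j)$. Let $\E'$
denote the average over independent indices $l_1,\dots,l_k$ drawn from $\hat\lambda$,
with $\xi$ fixed. Since $k\nu=1-\nu=1/B$,
\[
\E'u_{\mathbf l}=\frac{\hat v-v_j}B,\qquad
\E'|u_{\mathbf l}|^2=\frac{(1-\nu)|\hat v-v_j|^2+\nu V(\hat\lambda)}B,\qquad
\E'\sum_iL_{l_i}=\frac1B\sum_l\hat\lambda_la_l .
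\]
Thus \eqref{basic} gives
\[
\frac{X_j-a_j}B\le\E'\Bigl[\langle\xi,u_{\mathbf l}\rangle-\tfrac12|u_{\mathbf l}|^2
-\sum_iL_{l_i}\Bigr]
\le\log\sum_{\mathbf l}\pi_{l_1}\cdots\pi_{l_k}\,
e^{\langle\xi,u_{\mathbf l}\rangle-|u_{\mathbf l}|^2/2}.
\]
By \eqref{subg}, the last sum has mean at most $1$, and \eqref{goal} follows.

\paragraph{Case (b), step 1: choice of the penalty.}
Let $g_{jl}(x)=\langle x,v_l-v_j\rangle-\frac14|v_l-v_j|^2$. We have
$|\hat v-v_j|^2+V(\hat\lambda)=\sum_l\hat\lambda_l|v_l-v_j|^2$. So for $\nu=1/2$,
\eqref{basic} implies, as in Bellec (2018), that
$X_j\le a_j+\max_l\{g_{jl}(\xi)-a_l\}$. Define
\[
S_j(a)=\sup_\mu\,B\log\int\exp\Bigl(\frac1B\max_l\{g_{jl}(x)-a_l\}\Bigr)\mu(dx),
\]
where $\mu$ ranges over the laws satisfying \eqref{subg} with $\sigma=1$. We need a
vector $a$ with $a_j+S_j(a)\le AL_j$ for all $j$.

Each $S_j$ is $1$-Lipschitz for the maximum norm. Also, $S_j(a)+\min_la_l$ is bounded
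uniformly in $a$: from above by \eqref{subg}, and from below by taking $\mu=\delta_0$.
Hence the continuous map
\[
a\mapsto\Bigl(AL_j-S_j(a)-\min_l\{AL_l-S_l(a)\}\Bigr)_{j\le M}
\]
has bounded range. By Brouwer's theorem it has a fixed point $a$. For this $a$, the
number $\kappa=a_j+S_j(a)-AL_j$ does not depend on $j$. It remains to show that
$\kappa\le0$.

\paragraph{Step 2: a stationary Markov chain.}
Fix $\eps>0$. Choose $\mu_j$ attaining $S_j(a)$ up to $\eps$. Let $\tilde\mu_j$ have
density with respect to $\mu_j$ proportional to the integrand in $S_j(a)$. Let
$l_j(x)$ be the smallest index attaining the maximum in that integrand. Then
\begin{equation}\label{tilt}
\kappa-\eps\le\int\bigl(g_{j\,l_j(x)}(x)+a_j-a_{l_j(x)}\bigr)\tilde\mu_j(dx)
-B\operatorname{KL}(\tilde\mu_j\|\mu_j)-AL_j .
\end{equation}
Consider the Markov chain on $\{1,\dots,M\}$ that moves from $j$ to $l_j(x)$, with
$x\sim\tilde\mu_j$ drawn afresh at each step. Run it from a stationary law $p$, and
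call the states $J_0,J_1,\dots$. Let $\zeta$ be the vector drawn at the first step, so
that $J_1=l_{J_0}(\zeta)$. Put $I_0=\sum_jp_j\operatorname{KL}(\tilde\mu_j\|\mu_j)$, and
let $H$ denote Shannon entropy. Average \eqref{tilt} with the weights $p_j$. The terms
in $a$ cancel by stationarity, and $\sum_jp_jL_j\ge H(J_0)$. Therefore
\begin{equation}\label{kappa}
\kappa-\eps\le\E\langle\zeta,v_{J_1}-v_{J_0}\rangle-\tfrac14\E|v_{J_1}-v_{J_0}|^2
-AH(J_0)-BI_0 .
\end{equation}

\paragraph{Step 3: sharing the entropy between several steps.}
We use the increments of the entropy of the chain, a device from the theory of random
walks; see, for example, Erschler and Karlsson (2010). For $i\ge1$, let $I_i$ be the
conditional mutual information of $\zeta$ and $J_i$ given $J_0$. By the Markov property
and stationarity,
\[
I_i=H(J_i\mid J_0)-H(J_i\mid J_1)=H(J_i\mid J_0)-H(J_{i-1}\mid J_0).
\]
Hence $I_1+\dots+I_m\le H(J_0)$ for every $m$. The conditional law of $\zeta$ given
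$(J_0,J_i)$ has mean divergence $I_0+I_i$ from $\mu_{J_0}$. For every vector
$u=u(J_0,J_i)$, the Donsker--Varadhan inequality and \eqref{subg} thus give
\begin{equation}\label{dv}
\E\langle\zeta,u\rangle\le A(I_0+I_i)+\frac{\E|u|^2}{2A}.
\end{equation}
In the same way, $\E\langle\zeta,u\rangle\le BI_0+\E|u|^2/(2B)$ if $u=u(J_0)$.

Let $T$ be the transition operator of the chain. It is a contraction of
$L^2(p;\R^n)$, whose norm we denote by $\|\cdot\|$. Regard $v:j\mapsto v_j$ as an
element of this space, and put $w=Tv-v$. Suppose that $mA\le B$ and that
\[
h_1+Th_2+\dots+T^{m-1}h_m=v .
\]
Define $u_i=h_i(J_i)-(T^ih_i)(J_0)+(A/B)w(J_0)$ for $1\le i\le m$. Then
\[
\E\Bigl[\sum_{i=1}^mu_i+\Bigl(1-\frac{mA}B\Bigr)w(J_0)\Bigm|J_0,\zeta\Bigr]
=v_{J_1}-v_{J_0},\qquad
\E|u_i|^2=\|h_i\|^2-\|T^ih_i\|^2+\frac{A^2}{B^2}\|w\|^2 .
\]
Apply \eqref{dv} to each $u_i$, and the inequality following it to $w(J_0)$. With
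$\Sigma=\sum_i(\|h_i\|^2-\|T^ih_i\|^2)$, this yields
\[
\E\langle\zeta,v_{J_1}-v_{J_0}\rangle\le AH(J_0)+BI_0+\frac\Sigma{2A}
+\frac{\|w\|^2}{2B}.
\]
Introduce the nonnegative quadratic form $[h]=\|h\|^2-\|Th\|^2$. It satisfies
\[
\E|v_{J_1}-v_{J_0}|^2=[v]+\|w\|^2,\qquad\|w\|^2\ge[w]+[Tw],\qquad
\Sigma=\sum_{i=1}^m\sum_{r=0}^{i-1}[T^rh_i].
\]
Since $B\ge2$, we deduce from \eqref{kappa} that $\kappa\le\eps$ as soon as
\begin{equation}\label{need}
\frac\Sigma A\le\frac12[v]+\Bigl(\frac12-\frac1B\Bigr)\bigl([w]+[Tw]\bigr).
\end{equation}

\paragraph{Step 4: verification of \eqref{need}.}
Note that $Tv=v+w$ and $T^2v=v+w+Tw$. Both sides of \eqref{need} will be linear in the
Gram matrix of $(v,w,Tw)$ for the form $[\cdot]$. That matrix is positive
semidefinite, so it is enough to compare the coefficient matrices in the semidefinite
order.

For $(A,B)=(\frac85,\frac{16}5)$, take $m=2$, $h_2=v/4$ and $h_1=(3v-w)/4$. Then
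$16\Sigma=[3v-w]+[v]+[v+w]$, and \eqref{need} follows from
\[
\diag(12.8,\,4.8)-\begin{pmatrix}11&-2\\-2&2\end{pmatrix}
=\begin{pmatrix}1.8&2\\2&2.8\end{pmatrix}\succeq0 .
\]
The other pairs satisfy $3A\le B$. Take $m=3$, $h_3=v/7$, $h_2=2v/7$ and
$h_1=(4v-3w-Tw)/7$. Then
\[
49\Sigma=[4v-3w-Tw]+5[v]+5[v+w]+[v+w+Tw],
\]
and it suffices that
\begin{equation}\label{mat}
W:=\begin{pmatrix}27&-6&-3\\-6&15&4\\-3&4&2\end{pmatrix}
\preceq49A\,\diag\Bigl(\frac12,\ \frac12-\frac1B,\ \frac12-\frac1B\Bigr).
\end{equation}
For $(A,B)=(\frac54,40)$, the right-hand side dominates $\diag(30.5,29,29)$.
Subtracting $W$ from this matrix leaves leading principal minors $3.5$, $13$ and $25$.
For $(A,B)=(\frac32,\frac{24}5)$, the right-hand side dominates $\diag(36.5,21,21)$,
and the corresponding minors are $9.5$, $21$ and $49$. So \eqref{mat} holds for these
two pairs.

Finally, the set of points $(1/A,1/B)$ satisfying \eqref{mat} is convex, and it is
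stable under decreasing $1/B$. It therefore contains the segment from $(\frac45,0)$ to
$(\frac23,\frac5{24})$. The pairs $(\frac54+t,\frac45+\frac1t)$ with $0<t\le\frac14$
satisfy $5/(4A)+4/(5B)=1$ and correspond to points of this segment. Hence
\eqref{need} holds in all cases. Since $\eps$ was arbitrary, $\kappa\le0$, and
\eqref{goal} is proved.\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Aurenhammer, F., Hoffmann, F. and Aronov, B. (1998). Minkowski-type theorems
and least-squares clustering. \emph{Algorithmica} 20.
\item Bellec, P. C. (2018). Optimal bounds for aggregation of affine estimators.
\emph{Ann. Statist.} 46.
\item Bellec, P. C., Lecu\'e, G. and Tsybakov, A. B. (2017). Towards the study of least
squares estimators with convex penalty. arXiv:1701.09120.
\item Bobkov, S. G. and Ledoux, M. (2000). From Brunn--Minkowski to Brascamp--Lieb and
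to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.} 30.
\item Chewi, S. and Pooladian, A.-A. (2023). An entropic generalization of
Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.} 361.
\item Dai, D., Rigollet, P., Xia, L. and Zhang, T. (2014). Aggregation of affine
estimators. \emph{Electron. J. Stat.} 8.
\item Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using
greedy $Q$-aggregation. \emph{Ann. Statist.} 40.
\item Dalalyan, A. and Tsybakov, A. B. (2008). Aggregation by exponential weighting,
sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} 72.
\item Erschler, A. and Karlsson, A. (2010). Homomorphisms to $\R$ constructed from
random walks. \emph{Ann. Inst. Fourier} 60.
\item Garc\'ia Trillos, N. and Sen, B. (2023). A new perspective on denoising based on
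optimal transport. arXiv:2312.08135.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum
mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.
\item H{\o}gsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Aggregation with
exponential weights is optimal in expectation. arXiv:2607.02247.
\item Lecu\'e, G. and Rigollet, P. (2014). Optimal learning with $Q$-aggregation.
\emph{Ann. Statist.} 42.
\item Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares
regressions. \emph{IEEE Trans. Inform. Theory} 52.
\item Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} 1.
\item Mourtada, J., Va\v{s}kevi\v{c}ius, T. and Zhivotovskiy, N. (2023). Local risk
bounds for statistical aggregation. arXiv:2306.17151.
\item Nemirovski, A. (2000). Topics in non-parametric statistics.
\emph{Lecture Notes in Math.} 1738.
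\item Oymak, S. and Hassibi, B. (2016). Sharp MSE bounds for proximal denoising.
\emph{Found. Comput. Math.} 16. arXiv:1305.2714.
\item Peng, J. (2026). Optimal rates for aggregation of affine estimators.
arXiv:2609.07166.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34.
\item Rigollet, P. (2012). Kullback--Leibler aggregation and misspecified generalized
linear models. \emph{Ann. Statist.} 40.
\item Shannon, C. E., Gallager, R. G. and Berlekamp, E. R. (1967). Lower bounds to
error probability for coding on discrete memoryless channels I.
\emph{Inform. Control} 10.
\item Sudakov, V. N. and Tsirelson, B. S. (1974). Extremal properties of half-spaces
for spherically invariant measures. \emph{Zap. Nauchn. Sem. LOMI} 41.
\item Tsybakov, A. B. (2003). Optimal rates of aggregation. In \emph{Proc. COLT}.
\item Zhang, Y. (2026). Sharp one-dimensional sub-Gaussian comparison in convex order.
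arXiv:2604.26819.
\end{list}}

\end{document}
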